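\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=20ex]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}^{s}_{p}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A three-point proof of the fractional Korn inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E35, 46E40, 74B99}
\keywords{Fractional Korn's inequality, fractional Sobolev spaces, projected differences, peridynamics}

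\begin{document}

\begin{abstract}
We give a short and elementary proof of the fractional Korn inequality of Scott and Mengesha, by which the Gagliardo semi-norm of a vector field is controlled by the projections of its increments onto the segments joining their endpoints. The proof integrates an algebraic identity between the values of the field at three points and then absorbs one term. It treats the whole space and the half-space together, for all $0<s<1$ and $1\le p<\infty$, and needs no boundary condition. The same computation identifies the associated energy space with the fractional Sobolev space on every set that satisfies a measure density condition.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Let $d\ge1$, $0<s<1$ and $1\le p<\infty$, and let $\Omega\subset\R^d$ be measurable. This paper is concerned with the space
\[
\X(\Omega):=\left\{\bff\in L^p(\Omega;\R^d)\,:\,[\bff]_{\X(\Omega)}^p:=\int_\Omega\int_\Omega\frac{|\cD(\bff)(\bx,\by)|^p}{|\bx-\by|^{d+sp}}\dd\by\dd\bx<\infty\right\},
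\]
where
\[
\cD(\bff)(\bx,\by):=(\bff(\bx)-\bff(\by))\cdot\frac{\bx-\by}{|\bx-\by|}\qquad(\bx\ne\by),\qquad \cD(\bff)(\bx,\bx):=0.
\]
The projected difference $\cD(\bff)(\bx,\by)$ is the linearized elongation of the bond between $\bx$ and $\by$ under the displacement $\bff$. For this reason $\X(\Omega)$ occurs as an energy space in peridynamics \cite{Silling}. Replacing the projected difference by the full one gives the fractional Sobolev space
\[
W^{s,p}(\Omega;\R^d):=\left\{\bff\in L^p(\Omega;\R^d)\,:\,[\bff]_{W^{s,p}(\Omega)}^p:=\int_\Omega\int_\Omega\frac{|\bff(\bx)-\bff(\by)|^p}{|\bx-\by|^{d+sp}}\dd\by\dd\bx<\infty\right\}.
\]
Each space is normed by $(\|\bff\|_{L^p}^p+[\bff]^p)^{1/p}$ with its own semi-norm. For open $\Omega$, the closures of $C_c^\infty(\Omega;\R^d)$ in the two spaces are denoted by $\mathring{\mathcal X}^s_p(\Omega)$ and $W^{s,p}_0(\Omega;\R^d)$. Clearly $W^{s,p}\subset\X$. The opposite inclusion is the fractional counterpart of Korn's inequality.

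For $p=2$, Mengesha \cite{Mengesha} proved this inclusion on $\R^d$ and, when $s\neq 1/2$, for fields vanishing near the boundary of the half-space $\R^d_+=\{x_d>0\}$. Scott and Mengesha \cite[Theorem 1.1]{SM} extended it to $1<p<\infty$. On $\R^d$ their proof uses the description of $W^{s,p}$ by Poisson integrals, the Fourier transform of a matrix-valued Poisson kernel, and the $L^p$ boundedness of the Riesz transforms. On $\R^d_+$ it also uses an extension theorem from \cite{Mengesha}, which rests on a Hardy inequality and requires $sp\ne1$. Rutkowski \cite{Rutkowski} shortened the passage from $\R^d$ to $\R^d_+$, but kept the whole-space inequality as an input. Fields without boundary conditions on bounded domains were treated in \cite{HMMS,ADDLO}.

Several recent works prove fractional Korn inequalities on bounded domains by methods that avoid Poisson integrals and include $p=1$. Mengesha and Scott \cite{MS26} first work on a ball, using Fredholm theory and a dyadic decomposition near the diagonal. Scott \cite{Scott} obtains a nonlinear rigidity estimate, and a Korn inequality with it, by fitting a rigid motion to the field on each ball with a geometric lemma of Kohn \cite{Kohn} and then summing over all scales. Harutyunyan \cite{H26} and Harutyunyan and Mikayelyan \cite{HM26} reduce the problem to an unweighted inequality on cubes by telescoping along dyadic ancestors.

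Our purpose is to give a direct proof of the following theorem. It contains \cite[Theorem 1.1]{SM}, and in addition allows $p=1$ and fields on $\R^d_+$ with no boundary condition.

\begin{theorem}[\textbf{Fractional Korn's inequality}]\label{thm:korn}
Let $0<s<1$ and $1\le p<\infty$, and let $\Omega$ be $\R^d$ or $\R^d_+$. There is a constant $C=C(d,p,s)$ such that every $\bff\in L^p(\Omega;\R^d)$ satisfies
\begin{equation}\label{eq:korn}
[\bff]_{\X(\Omega)}\le[\bff]_{W^{s,p}(\Omega)}\le C\,[\bff]_{\X(\Omega)}.
\end{equation}
Consequently $\X(\Omega)=W^{s,p}(\Omega;\R^d)$ and $\mathring{\mathcal X}^s_p(\Omega)=W^{s,p}_0(\Omega;\R^d)$, with equivalent norms.
\end{theorem}

The idea is to look at two nearby points $\bx$ and $\by$ from a third point $\bz$ that is about $\lambda$ times as far from them as they are from each other. The bonds from $\bz$ to $\bx$ and to $\by$ are then almost parallel. The difference of their elongations is therefore the component of $\bff(\by)-\bff(\bx)$ in the direction of $\bz-\bx$, up to an error of order $\lambda^{-1}|\bff(\bz)-\bff(\by)|$. Averaging over $\bz$ recovers all components. Since lengthening the bonds by the factor $\lambda$ costs $\lambda^s$ in the semi-norms, we obtain
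\[
[\bff]_{W^{s,p}}\le C\lambda^{s}[\bff]_{\X}+C\lambda^{s-1}[\bff]_{W^{s,p}},
\]
and the last term can be absorbed because $s<1$. No rigid motions are constructed, and there are no singular integrals, coverings, extensions or density arguments. Nothing beyond Tonelli's theorem and monotone convergence is quoted.

The ingredients have antecedents. The three-point identity is a linearized law of cosines, and algebra of this kind gives the classical fact that $\cD(\bff)\equiv0$ only for infinitesimal rigid motions; see \cite{TM}. Recovering a vector from its projections onto a cone of directions is a familiar step in the study of these spaces \cite{Mengesha,DMT}. Comparing two scales and absorbing the larger one is a standard device that goes back to Marchaud \cite{Marchaud} and Campanato \cite{Campanato}. The closest earlier proofs are those of \cite{Scott,H26}, which are also real-variable arguments across scales. What appears to be new is the estimate of Proposition \ref{prop:two-scale}, which replaces both the local approximation by rigid motions and the comparison of these motions with one another.

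The proof uses so little about $\Omega$ that it also gives a second result.

\begin{theorem}\label{thm:rough}
Let $0<s<1$, $1\le p<\infty$, $\theta>0$ and $0<R\le\infty$. Suppose that $\Omega\subset\R^d$ is measurable and that
\begin{equation}\label{eq:density}
|\Omega\cap B_\rho(\bx)|\ge\theta\rho^d\qquad\text{for all }\bx\in\Omega\text{ and }0<\rho<R.
\end{equation}
Then there is a constant $C=C(d,p,s,\theta)$ such that every $\bff\in L^p(\Omega;\R^d)$ satisfies
\[
[\bff]_{W^{s,p}(\Omega)}^p\le C\left([\bff]_{\X(\Omega)}^p+R^{-sp}\|\bff\|_{L^p(\Omega)}^p\right),
\]
where the last term is absent if $R=\infty$. In particular $\X(\Omega)=W^{s,p}(\Omega;\R^d)$.
\end{theorem}

Condition \eqref{eq:density} holds, with some $R>0$, for bounded Lipschitz, uniform and John domains, and it does not require $\Omega$ to be open or connected. For comparison, the inequalities in \cite{MS26,Scott} concern bounded Lipschitz domains, and those for the full semi-norms in \cite{ADDLO,HM26} concern bounded uniform domains.

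Section \ref{sec:prelim} contains two preliminary computations, and Section \ref{sec:three} contains the three-point estimate. Both theorems are deduced in Section \ref{sec:char}.

\section{Preliminaries: averaged differences and projections}\label{sec:prelim}

We write $B_\rho(\bx)$ for the open ball with center $\bx$ and radius $\rho$, and $|B_1|$ for the volume of the unit ball $B_1$. Fix $\bff\in L^p(\Omega;\R^d)$, represented by a Borel function that is finite everywhere. For $t>0$ define
\[
F(t):=\frac1{t^d}\int_\Omega\int_{\Omega\cap B_t(\bx)}|\bff(\bx)-\bff(\by)|^p\dd\by\dd\bx,\qquad
G(t):=\frac1{t^d}\int_\Omega\int_{\Omega\cap B_t(\bx)}|\cD(\bff)(\bx,\by)|^p\dd\by\dd\bx.
\]
Since $\int_{|\bx-\by|}^\infty t^{-1-d-sp}\dd t=(d+sp)^{-1}|\bx-\by|^{-d-sp}$, Tonelli's theorem gives
\begin{equation}\label{eq:layer}
[\bff]_{W^{s,p}(\Omega)}^p=(d+sp)\int_0^\infty\frac{F(t)}{t^{1+sp}}\dd t,\qquad
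[\bff]_{\X(\Omega)}^p=(d+sp)\int_0^\infty\frac{G(t)}{t^{1+sp}}\dd t.
\end{equation}
From $|\bff(\bx)-\bff(\by)|^p\le2^{p-1}(|\bff(\bx)|^p+|\bff(\by)|^p)$ we also have
\begin{equation}\label{eq:bounded}
F(t)\le2^p|B_1|\,\|\bff\|_{L^p(\Omega)}^p\qquad\text{for all }t>0.
\end{equation}

The geometry of $\Omega$ enters only through the next lemma.

\begin{lemma}\label{lem:directions}
Let $\Omega$ be $\R^d$ or $\R^d_+$, and put $\kappa:=\frac12\int_{B_1}|w_1|^p\dd\bw>0$. Then, for every $\rho>0$,
\begin{equation}\label{eq:directions}
\int_{\Omega\cap B_\rho(\bx)}|\ba\cdot(\bz-\bx)|^p\dd\bz\ge\kappa\,\rho^{d+p}|\ba|^p\qquad\text{for all }\bx\in\Omega\text{ and }\ba\in\R^d.
\end{equation}
\end{lemma}

\begin{proof}
The set $\Omega\cap B_\rho(\bx)$ contains the half-ball $\{\bx+\bw:|\bw|<\rho,\ w_d>0\}$. The function $|\ba\cdot\bw|^p$ is even in $\bw$, so its integral over the half-ball is half of its integral over the ball. By rotation and scaling, the latter equals $2\kappa\rho^{d+p}|\ba|^p$.
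\end{proof}

\section{The three-point estimate}\label{sec:three}

For any $\bx,\by,\bz\in\Omega$ we have
\begin{equation}\label{eq:identity}
\begin{split}
(\bff(\by)-\bff(\bx))\cdot(\bz-\bx)
&=(\bff(\bz)-\bff(\bx))\cdot(\bz-\bx)-(\bff(\bz)-\bff(\by))\cdot(\bz-\bx)\\
&=|\bz-\bx|\,\cD(\bff)(\bx,\bz)-|\bz-\by|\,\cD(\bff)(\by,\bz)-(\bff(\bz)-\bff(\by))\cdot(\by-\bx),
\end{split}
\end{equation}
where the second line comes from writing $\bz-\bx=(\bz-\by)+(\by-\bx)$. The only full difference on the right is multiplied by $\by-\bx$, which we shall take to be the short side of the triangle.

\begin{proposition}\label{prop:two-scale}
Let $t>0$ and $\lambda\ge2$, and suppose that \eqref{eq:directions} holds for $\rho=\lambda t/2$ with some $\kappa>0$. Then
\begin{equation}\label{eq:two-scale}
F(t)\le A\left(G(\lambda t)+\lambda^{-p}F(\lambda t)\right),\qquad\text{where } A:=\frac{2^{d+p+1}3^{p-1}|B_1|}{\kappa}.
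\end{equation}
\end{proposition}

\begin{proof}
Put $r=\lambda t$ and
\[
H(\bx):=\int_{\Omega\cap B_r(\bx)}\Big(|\cD(\bff)(\bx,\bz)|^p+\lambda^{-p}|\bff(\bx)-\bff(\bz)|^p\Big)\dd\bz,
\]
so that $\int_\Omega H\dd\bx=r^d\big(G(r)+\lambda^{-p}F(r)\big)$.

Let $\bx,\by\in\Omega$ with $|\bx-\by|<t=r/\lambda$, and let $\bz\in\Omega\cap B_{r/2}(\bx)$. As $t\le r/2$, the point $\bz$ lies in both $B_r(\bx)$ and $B_r(\by)$. Hence \eqref{eq:identity} gives
\[
|(\bff(\by)-\bff(\bx))\cdot(\bz-\bx)|^p\le3^{p-1}r^p\Big(|\cD(\bff)(\bx,\bz)|^p+|\cD(\bff)(\by,\bz)|^p+\lambda^{-p}|\bff(\by)-\bff(\bz)|^p\Big).
\]
We integrate over $\bz\in\Omega\cap B_{r/2}(\bx)$ and apply \eqref{eq:directions} with $\ba=\bff(\by)-\bff(\bx)$ to get
\[
\kappa\,(r/2)^{d+p}\,|\bff(\by)-\bff(\bx)|^p\le3^{p-1}r^p\big(H(\bx)+H(\by)\big).
\]
Now we integrate over all $\bx,\by\in\Omega$ with $|\bx-\by|<t$. In each of the two terms on the right, the variable that does not appear ranges over a set of measure at most $|B_1|t^d$. Thus
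\[
\kappa\,(r/2)^{d+p}\,t^dF(t)\le2\cdot3^{p-1}r^p\,|B_1|t^d\cdot r^d\big(G(r)+\lambda^{-p}F(r)\big),
\]
which is \eqref{eq:two-scale}.
\end{proof}

\section{A characterization of fractional Sobolev spaces}\label{sec:char}

\subsection{Equivalence of spaces}
It remains to integrate \eqref{eq:two-scale} in $t$. We cut off the integral near $t=0$, so that $\bff$ need not be known in advance to lie in $W^{s,p}$.

\begin{proof}[Proof of Theorem \ref{thm:korn}]
The first inequality in \eqref{eq:korn} holds because $|\cD(\bff)(\bx,\by)|\le|\bff(\bx)-\bff(\by)|$. For the second, Lemma \ref{lem:directions} shows that \eqref{eq:two-scale} holds for all $t>0$ and $\lambda\ge2$, with $A=A(d,p)$. Since $s<1$, we can fix $\lambda=\lambda(d,p,s)\ge2$ such that
\begin{equation}\label{eq:lambda}
A\lambda^{sp-p}\le\tfrac12.
\end{equation}
For $\varepsilon>0$ let $J(\varepsilon):=\int_\varepsilon^\infty F(t)\,t^{-1-sp}\dd t$, which is finite by \eqref{eq:bounded}. Multiply \eqref{eq:two-scale} by $t^{-1-sp}$, integrate over $(\varepsilon,\infty)$, and substitute $r=\lambda t$ on the right. Using \eqref{eq:layer}, \eqref{eq:lambda} and $J(\lambda\varepsilon)\le J(\varepsilon)$, we find
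\begin{equation}\label{eq:absorb}
J(\varepsilon)\le A\lambda^{sp}\int_{\lambda\varepsilon}^\infty\frac{G(r)}{r^{1+sp}}\dd r+A\lambda^{sp-p}J(\lambda\varepsilon)
\le\frac{A\lambda^{sp}}{d+sp}\,[\bff]_{\X(\Omega)}^p+\frac12J(\varepsilon).
\end{equation}
Subtract $\frac12J(\varepsilon)$ and let $\varepsilon\to0$. By monotone convergence and \eqref{eq:layer},
\begin{equation}\label{eq:final}
[\bff]_{W^{s,p}(\Omega)}^p\le2A\lambda^{sp}\,[\bff]_{\X(\Omega)}^p.
\end{equation}
This proves \eqref{eq:korn} for every $\bff\in L^p(\Omega;\R^d)$. The spaces $\X(\Omega)$ and $W^{s,p}(\Omega;\R^d)$ therefore coincide and have equivalent norms, and so $C_c^\infty(\Omega;\R^d)$ has the same closure in both.
\end{proof}

\begin{remark}
Since $\kappa\le|B_1|$, we have $2A\ge2^p$, and the choice $\lambda=(2A)^{1/(p-sp)}$ is admissible. The constant in \eqref{eq:final} is then $(2A)^{1/(1-s)}$. It stays bounded as $s\to0$, but not as $s\to1$. Theorem 1.1 of \cite{SM} makes no claim about the dependence on $s$. Constants that are stable as $s\to1$ for $1<p<\infty$ are obtained on bounded Lipschitz domains in \cite{MS26}, and the present argument does not recover them.
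\end{remark}

\subsection{Application to rough sets}
The measure density condition supplies a substitute for Lemma \ref{lem:directions}, because it prevents $\Omega$ from concentrating near a hyperplane.

\begin{proof}[Proof of Theorem \ref{thm:rough}]
Put $\delta:=2^{-d-1}\theta$. Let $\bx\in\Omega$, $0<\rho<R$ and $\ba\ne\mathbf 0$. The slab
\[
\{\bz\in B_\rho(\bx):|\ba\cdot(\bz-\bx)|<\delta\rho|\ba|\}
\]
has measure at most $2\delta\rho\,(2\rho)^{d-1}=\frac12\theta\rho^d$. By \eqref{eq:density}, the part of $\Omega\cap B_\rho(\bx)$ outside the slab has measure at least $\frac12\theta\rho^d$. Hence \eqref{eq:directions} holds for $0<\rho<R$ with $\kappa=\frac12\theta\delta^p$.

Let $A$ be the corresponding constant in \eqref{eq:two-scale}, and fix $\lambda\ge2$ satisfying \eqref{eq:lambda}. We bound $F(t)$ by Proposition \ref{prop:two-scale} when $t<R/\lambda$, and by \eqref{eq:bounded} when $t\ge R/\lambda$. Then \eqref{eq:absorb} holds with the additional term
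\[
2^p|B_1|\,\|\bff\|_{L^p(\Omega)}^p\int_{R/\lambda}^\infty\frac{\dd t}{t^{1+sp}}=\frac{2^p|B_1|\lambda^{sp}}{sp}\,R^{-sp}\,\|\bff\|_{L^p(\Omega)}^p
\]
on the right. Subtracting $\frac12J(\varepsilon)$ and letting $\varepsilon\to0$ completes the proof.
\end{proof}

\end{document}
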